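\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{examplebox}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{\textbf{Strategic Disclosure and the Design of Hearings:\\
Two Advocates Make One Honest Sample}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Two opposed advocates hold verifiable evidence and may suppress any of it.
We show that a simple hearing removes the resulting selection exactly. The
advocates exchange lists, items are called in an order that ignores
ownership, and each holder decides whether to offer its item. When the two
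sides have symmetric access to evidence, the admitted record has the same
distribution as one advocate's uncensored file. This holds at every sample
size, for every decision rule of the receiver, and whatever the advocates
know about each other. Naive inference is then correct Bayesian inference,
and statistical tests keep their exact size and power. In the ordinary
simultaneous game with commonly known finite evidence, we show that a
Bayesian receiver can attain the commitment optimum in equilibrium, for
arbitrarily correlated files. Finally, we determine the best large-sample
accuracy of any procedure when files are Poisson and evidence laws may
differ across camps. It is governed by the positive part of one camp's
likelihood score and the negative part of the other's. Under symmetric
access the hearing attains this bound: to first order, two advocates are
worth one honest sample and no more.
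\end{abstract}

\section{Introduction}

Courts, regulators and review panels rarely collect their own evidence. They
hear it from parties who are free to leave things out. The usual defense of
this arrangement is that the omissions of one side offset those of the other.
Do they? And how much can a decision maker learn from two interested parties,
compared with one disinterested investigator?

\citet{caosun2026} give an answer for a receiver who averages what it is
shown. When both camps sample from one law and receive equal exposure, the
average converges to the truth, at some cost in precision. Their argument
relies on the averaging rule, under which each advocate discloses a tail. It
does not cover a receiver who runs a regression, checks studies against each
other, or draws inferences from silence. It also leaves open whether another
institution could avoid the loss of precision.

We answer these questions by changing the order of presentation. In a
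\emph{hearing}, the advocates first show each other the items they may use.
The items are then called one at a time, in an order fixed without regard to
ownership, and whoever holds an item may offer or withhold it. The receiver
sees only what was offered.

\begin{examplebox}
There are two studies, $A$ and $B$. A fair coin assigns each to the upward or
the downward advocate. The receiver chooses $5$ if it sees nothing, $7$ if it
sees only $A$, and $8$ if it sees only $B$. The studies contradict each other,
and a receiver who sees both chooses $2$. Call $A$ first. Backward induction
gives
\[
\begin{array}{cccc}
\text{holder of }A&\text{holder of }B&\text{record}&\text{action}\\ \hline
\text{up}&\text{up}&\{B\}&8\\
\text{up}&\text{down}&\varnothing&5\\
\text{down}&\text{up}&\{A\}&7\\
\text{down}&\text{down}&\{A,B\}&2
\end{array}
\]
Each possible record occurs once. The receiver might as well have been handed
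the whole file of one advocate.

The order of play matters. If the upward side presents its entire case first,
both split assignments yield the empty record. If the sides move
simultaneously, both split assignments yield the expected action $23/4$, and
the mean action is $43/8$ rather than $11/2$.
\end{examplebox}

Our main result, Theorem~\ref{thm:honest}, shows that the example is typical.
For every decision rule and every finite body of evidence, equilibrium play
maps patterns of ownership one-to-one onto records. Suppose that an item found
by only one side is equally likely to have been found by either. Then the
state and the record have exactly the joint distribution of the state and one
advocate's uncensored file. The items may be arbitrarily dependent, their
number may be unknown to the receiver, and the files may be private. The
designer needs to know neither the evidence laws nor the receiver's rule.

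The theorem removes the distinction between naive and sophisticated
receivers. A receiver who treats the record as an unselected sample holds the
correct posterior, although every admission and omission was strategic.

Our second result concerns a Bayesian receiver who cannot organize a hearing
and faces simultaneous disclosure. Theorem~\ref{thm:commit} constructs an
equilibrium that attains the best outcome available under full commitment.
The evidence is finite and commonly known to the advocates, and its
distribution is unrestricted. Under symmetric access this equilibrium is at
least as good as an honest investigator with one file.

The last results show that little more can be achieved. With two states and
commonly known Poisson files of equal intensity, no procedure improves on one
honest sample (Proposition~\ref{prop:two}). In regular models with a
continuous state, Theorem~\ref{thm:bound} gives the optimal asymptotic risk
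over all procedures, with known or private files and with unequal camps.
Under symmetric access exactly half of the advocates' combined Fisher
information can be recovered, and the hearing recovers it. The other half is
lost because evidence can be withheld, however sophisticated the receiver.

We prove the corollaries where they are stated and collect the other proofs
in the Appendix.

\subsection{Related literature}

\citet{milgromroberts1986} show that competition can protect an
unsophisticated decision maker when the interested parties can all prove the
same facts. Our model contains that case, but its subject is evidence that
only one side can produce. \citet{froebkobayashi1996} obtain the
full-information decision from a naive jury in a parametric model of costly
evidence production. \citet{shin1998} and \citet{froebkobayashi2001} compare
adversarial and inquisitorial procedures for particular evidence structures.
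The closest result to Theorem~\ref{thm:honest} is the restoration proposition
of \citet{caosun2026}: under averaging, the law of \emph{one} randomly chosen
visible item converges to the uncensored law. We restore the law of the whole
record, in finite samples, for every rule. \citet{lipmanseppi1995} and
\citet{glazerrubinstein2001} design debates with limited proof, and
\citet{cohen2026} use opposed parties to choose representative members of a
listed population. In our setting the receiver does not know which items
exist.

The combinatorial step has antecedents outside disclosure theory.
\citet{pssw2007} prove that generic selection games end in a uniformly random
set when a coin is tossed before each turn, and
\citet[Proposition~1]{arielibabichenko2015} observe that a fair choice between
maximizing and minimizing preserves the distribution of a game's value. In a
hearing all ownership is known before play begins. For win-or-lose payoffs,
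the count that we need is equivalent to one in the lex game of
\citet{felszeghy2006}, and a similar bijection holds for unique sink
orientations \citep{szabowelzl2001}. Lemma~\ref{lem:bijection} is an
elementary variant of these facts. What we add is the disclosure institution,
its statistical consequences, and its optimality.

For one sender, the equivalence of commitment and equilibrium is due to
\citet{glazerrubinstein2004,glazerrubinstein2006}, \citet{sher2011} and
\citet{hkp2017}. \citet{bdl2019} treat several agents with independent types.
Theorem~\ref{thm:commit} treats two opposed senders with arbitrarily
correlated, commonly known evidence. The idea of reading equilibrium
strategies from dual variables comes from Glazer and Rubinstein and from
\citet{sher2014}. \citet{gao2026} studies one sender who deletes observations
from a large dataset. Theorem~\ref{thm:bound} concerns sampling error with two
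senders, and its proof adds incentive constraints to the van Trees argument
\citep{gilllevit1995}.

\section{Model}

\subsection{Players, evidence, and timing}

There are two senders and a receiver. Nature draws a state $\theta$ and a
\emph{file} $N_k$ for each sender $k\in\{1,2\}$. A file is a finite subset of a
standard Borel space of items. An item may carry an identifier as well as a
value, and both files may contain the same item. A sender can present only
items in its own file. It observes that file and possibly other signals,
including the opponent's file or the state. All functions and strategies are
measurable.

\paragraph{Preferences.}
The receiver sees a finite set $R$ of items, the \emph{record}, and takes the
real action $a=g(R)$. The rule $g$ is known to the senders and is otherwise
arbitrary. Sender $k$ has a bounded payoff $u_k(a,\theta)$. In each state,
$u_1$ is strictly increasing in $a$ and $u_2$ is strictly decreasing. If the
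receiver's response has several dimensions, $g$ is the index of that response
over which the senders are opposed.

\paragraph{Access to evidence.}
Write $U=N_1\cup N_2$ and $C=N_1\cap N_2$.

\begin{assumption}[Symmetric access]\label{ass:sym}
Conditional on $(\theta,U,C)$, the items in $U\setminus C$ are assigned to the
two senders by independent fair coins.
\end{assumption}

The joint law of $(\theta,U,C)$ is unrestricted. The assumption holds in each
of the following cases.
\begin{itemize}
\item Given $\theta$, the files are independent Poisson samples with a common
atomless intensity, whose total mass may be unknown.
\item Nature draws any finite population of items. Each sender then finds each
item independently, with a probability that may depend on the item, the
population and the state, but not on the sender.
\item A fixed number of studies are allocated to the camps by coin tosses.
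\end{itemize}
We call the experiment of observing $N_1$ in full \emph{one honest sample}.

\paragraph{The hearing.}
Fix a measurable total order on items, such as registration date.
\begin{enumerate}
\item The senders simultaneously submit lists $L_k\subseteq N_k$. Each then
sees the other's list. The receiver sees neither.
\item The items $z_1<\dots<z_m$ of $L_1\cup L_2$ are called in order, with both
senders present. A sender that listed the called item may offer it. If both
listed it, Sender 1 decides first. An offered item enters the record.
\item The receiver sees the record, without the sources of its items, and acts.
\end{enumerate}
Nobody is compelled to list or offer anything. The only sanction is that an
unlisted item cannot be offered later.

An \emph{equilibrium} is a profile of behavioral strategies in which lists are
optimal given each sender's information, and play at every node of the second
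stage is optimal for some belief of the mover. Every perfect Bayesian
equilibrium qualifies.

\subsection{Equilibrium disclosure}

Given the lists, set $V_m=g$. For $S\subseteq\{z_1,\dots,z_{i-1}\}$, define
\begin{equation}\label{eq:rec}
V_{i-1}(S)=
\begin{cases}
\max\{V_i(S),V_i(S\cup\{z_i\})\},&z_i\in L_1\setminus L_2,\\
\min\{V_i(S),V_i(S\cup\{z_i\})\},&z_i\in L_2\setminus L_1,\\
V_i(S\cup\{z_i\}),&z_i\in L_1\cap L_2.
\end{cases}
\end{equation}
Let $V_g(L_1,L_2)=V_0(\varnothing)$. In the \emph{canonical profile}, each
sender lists its whole file. When $z_i$ is called at the current record $S$,
Sender 1 offers it, if able, exactly when
\begin{equation}\label{eq:compare}
V_i(S\cup\{z_i\})\ge V_i(S),
\end{equation}
and Sender 2 offers it, if able, exactly when \eqref{eq:compare} fails.

Call a function of two files \emph{monotone} if it is nondecreasing in the
first and nonincreasing in the second, under inclusion.

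\begin{proposition}[Determinate outcome]\label{prop:eq}
The function $V_g$ is monotone. For every distribution of evidence and every
information structure, the canonical profile is an equilibrium, and every
equilibrium produces the action $V_g(N_1,N_2)$ almost surely.
\end{proposition}

Listing an item gives its holder an option, and an option cannot hurt against
a strictly opposed rival. Private information therefore has no effect on the
action.

\section{Restoring an Honest Sample}

In the canonical profile, an item that both senders hold is always admitted.
The following lemma describes what happens to the rest.

\begin{lemma}[Ownership and records]\label{lem:bijection}
Fix $g$, $U$ and $C$. Under the canonical profile, $C\subseteq R$, and the map
$N_1\setminus C\mapsto R\setminus C$ is a bijection of the subsets of
$U\setminus C$.
\end{lemma}

The record can be decoded backward. The fate of the last item reveals who held
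it, since the two possible holders would have made opposite choices. Knowing
that holder, one can evaluate the decision on the previous item, and so on.

\begin{theorem}[Two advocates make one honest sample]\label{thm:honest}
Fix any rule $g$ and any information structure.

\smallskip\noindent\textbf{(i) The action.}
Under Assumption~\ref{ass:sym}, in every equilibrium $(\theta,a)$ has the same
distribution as $(\theta,g(N_1))$.

\smallskip\noindent\textbf{(ii) The record.}
Under Assumption~\ref{ass:sym}, in the canonical equilibrium $(\theta,R)$ has
the same distribution as $(\theta,N_1)$. This holds in every equilibrium if
$g$ is almost surely injective on the subsets of $U$.

\smallskip\noindent\textbf{(iii) Asymmetric access.}
Without Assumption~\ref{ass:sym}, condition on $(\theta,U,C)$. In the canonical
equilibrium, the laws of $R\setminus C$ and $N_1\setminus C$ are at the same
total variation distance from the uniform law on subsets of $U\setminus C$.
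\end{theorem}

The rule $g$ determines which record a given pair of files produces. It has
no influence on the distribution of records. Part (iii) shows that the hearing
passes on any imbalance in access without enlarging it.

\begin{corollary}[Naive inference is correct]\label{cor:naive}
Under Assumption~\ref{ass:sym}, in the canonical equilibrium every estimator,
test and confidence set computed from $R$ has the sampling distribution that it
has under one honest sample. If $g$ is a Bayes rule for one honest sample, for
any prior and loss, then $g$ is a best response to the canonical profile that
it induces.
\end{corollary}

\begin{proof}
By part (ii), the law of $R$ given $\theta$ is that of $N_1$ given $\theta$,
and the posterior given $R=S$ is the posterior given $N_1=S$.
\end{proof}

Thus the receiver need not commit to its rule. Nor must the senders be
contesting the statistic that an outside analyst later computes. For some
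rules the hearing itself can be dispensed with.

\begin{corollary}[Simultaneous disclosure]\label{cor:simul}
Suppose the senders know both files and simultaneously choose
$S_k\subseteq N_k$, producing the action $g(S_1\cup S_2)$. If this game has a
pure equilibrium, its action is $V_g(N_1,N_2)$. If it has one almost surely and
Assumption~\ref{ass:sym} holds, that action has the law in
Theorem~\ref{thm:honest}(i).
\end{corollary}

\begin{proof}
Let $(S_1^*,S_2^*)$ be a pure equilibrium with action $c$. By offering exactly
$S_1^*$ in the hearing, Sender 1 ensures a record $S_1^*\cup S_2$ with
$S_2\subseteq N_2$, and hence an action of at least $c$. Sender 2 likewise
ensures an action of at most $c$.
\end{proof}

\citet[Theorem~1]{caosun2026} show that a pure equilibrium exists when files
are disjoint and $g$ is an anchored weighted average. Suppose the weights do
not depend on ownership and coins assign the observations. Their equilibrium
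cutoff then has \emph{exactly} the distribution of the anchored average of one
honest sample.

\begin{remark}[Limited foresight and more advocates]\label{rem:mirror}
The proof of Lemma~\ref{lem:bijection} uses one property of play: given the
past decisions and the holders of later items, the two possible holders of an
item would make opposite choices. The lemma therefore also covers myopic
senders who use $g$ in place of $V_i$ in \eqref{eq:compare}. It covers backward
induction among several pairs of advocates as well, if files are commonly
known, the members of each pair have opposite strict rankings of records, and
each item goes to one member of a given pair.
\end{remark}

\section{Disclosure without Commitment}

To judge the hearing we need a class of alternatives. A \emph{procedure} gives
sender $k$ a set $\Sigma_k(N_k)$ of strategies, closed under randomization, that
grows weakly with its file. It maps each pair of strategies to a lottery over a
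bounded set of actions. This allows cheap talk, many rounds, commitment and
random verdicts. It also covers any game with a Bayesian receiver, once that
receiver's strategy is fixed.

When comparing procedures we use the payoffs $u_1=a$ and $u_2=-a$ and consider
two regimes. With \emph{known files}, the senders observe $(N_1,N_2)$ and play
a Nash equilibrium at each pair. With \emph{private files}, each observes only
its own file and they play a Bayesian Nash equilibrium. Let $\bar a(N_1,N_2)$
be the expected equilibrium action given the files. By Jensen's inequality,
replacing the action by $\bar a$ cannot raise a convex loss.

\begin{lemma}[Incentive constraints]\label{lem:ic}
With known files, $\bar a$ is monotone. In either regime, if
$N_k^-\subseteq N_k$ is selected using only $N_k$ and independent
randomization, then
\begin{equation}\label{eq:ic}
\E\,\bar a(N_1^-,N_2)\le \E\,\bar a(N_1,N_2)\le \E\,\bar a(N_1,N_2^-).
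\end{equation}
Conversely, if the receiver commits to a monotone function of the two
disclosed sets, full disclosure is a dominant strategy for each sender.
\end{lemma}

Now let the set of possible items be finite. Call $t=(N_1,N_2)$ a \emph{type},
and let $p$ be its distribution, with support $T$. Assume that the receiver's
conditional expected loss $\ell_t(a)=\E[\ell(a,\theta)\mid t]$ is
differentiable and strictly convex on $\R$ and has a minimizer. Let $a^*$ be
the unique solution of
\begin{equation}\label{eq:iso}
\min\ \sum_{t\in T}p(t)\,\ell_t(a(t))
\quad\text{over monotone }a:T\to\R .
\end{equation}

In the \emph{simultaneous game}, the senders know $t$ and disclose subsets of
their files. The receiver sees both subsets and their sources, and then acts
optimally. Its beliefs follow Bayes' rule where possible and are always
concentrated on types that contain the disclosed evidence.

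\begin{theorem}[Commitment has no value]\label{thm:commit}
For every distribution $p$, the simultaneous game has a perfect Bayesian
equilibrium in which each type $t\in T$ receives the action $a^*(t)$ with
probability one. No procedure with known files has a lower expected loss.
Under Assumption~\ref{ass:sym}, the expected loss is at most the Bayes risk of
one honest sample.
\end{theorem}

The difficulty with two senders is that they randomize independently, whereas
pooling two types appears to require coordinated omissions. The construction
avoids this by having only one sender withhold at each type. At a type that
deserves more than it receives, Sender 1 shows everything and Sender 2
withholds. At a type that deserves less, the roles are reversed. The
multipliers of \eqref{eq:iso} supply the probabilities.

\section{The Limits of Design}

We now ask how much any procedure can extract. Throughout this section the
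loss is $(a-\theta)^2$, and the files are independent Poisson processes given
$\theta$. The camps may have different intensities.

\subsection{Two states}

Let the states be $\theta_L<\theta_H$. In state $j$, file $k$ has a positive
integrable intensity $\lambda_{k,j}$ with respect to an atomless measure. The
items that favor their holder form the sets
\[
A_1=\{\lambda_{1,H}>\lambda_{1,L}\},\qquad
A_2=\{\lambda_{2,H}<\lambda_{2,L}\}.
\]

\begin{proposition}[Exact optimum with two states]\label{prop:two}
With known files, the least risk of any procedure is the Bayes risk of an
observer of $(N_1\cap A_1,\,N_2\cap A_2)$. If the camps have the same
intensities, it is the Bayes risk of one honest sample, and the hearing with the
honest posterior mean attains it.
\end{proposition}

This also settles how to treat camps that differ only in size.

\begin{corollary}[Balancing unequal camps]\label{cor:thin}
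Suppose the intensities are $\alpha_1\lambda_\theta$ and
$\alpha_2\lambda_\theta$, with $\alpha_1\ge\alpha_2>0$. After listing, strike
each of Sender 1's items independently with probability
$1-\alpha_2/\alpha_1$. The canonical record is then a Poisson sample of
intensity $\alpha_2\lambda_\theta$. With known files, no procedure matches the
Bayes risk of a larger honest sample in every problem.
\end{corollary}

\begin{proof}
For each realization of the strikes, the value is monotone in the lists, so
full listing remains optimal. The surviving files satisfy
Assumption~\ref{ass:sym}. For the last claim, take two states with
$\lambda_H<\lambda_L$ everywhere. Then $A_1$ is empty, and
Proposition~\ref{prop:two} limits every procedure to the information in $N_2$.
\end{proof}

\subsection{Large evidence pools}

\begin{assumption}[Regular evidence]\label{ass:reg}
Items lie in $\mathcal X=[\underline x,\overline x]$ and states lie in
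$\Theta=[\underline\theta,\overline\theta]\subset\operatorname{int}\mathcal X$.
File $k$ has intensity $n\alpha_kf_{k,\theta}$, where $\alpha_k>0$ and
$f_{k,\theta}$ is a probability density with mean $\theta$. Each density is
strictly positive, and it and its first two $\theta$-derivatives are continuous
on $\mathcal X\times\Theta$. The prior has a $C^1$ density $\pi$ that is
positive in the interior of $\Theta$, vanishes at the endpoints, and satisfies
$\int(\pi')^2/\pi<\infty$.
\end{assumption}

Let $s_{k,\theta}=\partial_\theta\log f_{k,\theta}$ be the score, and let
$I_k(\theta)=\int s_{k,\theta}^2f_{k,\theta}$ be the Fisher information. Write
$y^+=\max\{y,0\}$ and $y^-=\max\{-y,0\}$. Define the \emph{disclosable
information}
\begin{equation}\label{eq:J}
J(\theta)=\alpha_1\int(s_{1,\theta}^+)^2f_{1,\theta}
         +\alpha_2\int(s_{2,\theta}^-)^2f_{2,\theta}.
\end{equation}
Compulsory disclosure would provide $\alpha_1I_1+\alpha_2I_2$ instead.

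\begin{theorem}[Optimal accuracy]\label{thm:bound}
Under Assumption~\ref{ass:reg}, let
$B=\int_\Theta\pi(\theta)/J(\theta)\,d\theta$.

\smallskip\noindent\textbf{(i) No procedure beats the bound.}
For every sequence of procedures and equilibria, with known or private files,
\[
\liminf_{n\to\infty}\ n\,\E(a-\theta)^2\ge B .
\]

\noindent\textbf{(ii) The bound is attained.}
There are monotone rules $a_n$ with $n\,\E(a_n(N_1,N_2)-\theta)^2\to B$.

\smallskip\noindent\textbf{(iii) Symmetric access.}
If $f_{1,\theta}=f_{2,\theta}$ and $\alpha_1=\alpha_2$, then
$J=\frac12(\alpha_1I_1+\alpha_2I_2)$. The hearing with the honest posterior mean
attains the bound in every equilibrium.
\end{theorem}

With private files a designer can check one report against the other, and its
rule need not be monotone. Part (i) shows that such checks bring no
first-order gain. A sender can estimate the state from a small part of its own
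file and use the estimate to decide which other items to drop.

The rule in part (ii) chooses a suitable zero of
\begin{equation}\label{eq:H}
H_n(c)=\frac1n\sum_{x\in N_1}s^+_{1,c}(x)-\frac1n\sum_{x\in N_2}s^-_{2,c}(x)
-\alpha_1\!\int s^+_{1,c}f_{1,c}+\alpha_2\!\int s^-_{2,c}f_{2,c}.
\end{equation}
This resembles the balance equation of \citet{caosun2026}, with the score in
place of the deviation $x-c$ and with an offset for differences between camps.
Under symmetric access the offset vanishes. If in addition the common law is a
natural exponential family, the score is proportional to $x-c$, and
$H_n(c)=0$ is their equation at equal exposure with no anchor.

\section{Discussion and conclusion}

Opposed advocates can offset each other's omissions exactly. What is required
is symmetric access to evidence and an order of presentation that ignores who
holds it. The receiver can then use the methods it would apply to honest data.
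The price is half of the evidence that only one side holds, and in regular
Poisson models no institution can reduce that price to first order.

\paragraph{Institutional scope.}
The advocates must see each other's lists. Corollary~\ref{cor:naive} also
requires that the receiver not see the lists or the sources, which can carry
information about withheld items. Theorem~\ref{thm:commit} covers a receiver who
does see sources, but it establishes only that a good equilibrium exists.
Evaluating \eqref{eq:rec} may take exponential time.
Remark~\ref{rem:mirror} shows that restoration survives when both sides use the
same shortcut.

\paragraph{Remaining limitations.}
Assumption~\ref{ass:sym} makes file sizes random. It excludes the fixed camp
sizes of \citet{caosun2026}, under which a receiver who knows the sizes and can
commit could force full disclosure by penalizing missing items. Our optimality
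results assume Poisson files, linear sender payoffs and a real state. Beyond two
states they are asymptotic, and we do not claim that the hearing is exactly
optimal in finite samples. Evidence is exogenous throughout. Whether a hearing
gives the two sides symmetric incentives to search is a separate question.

\clearpage
\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:eq}}

\begin{proof}
\emph{Monotonicity.}
Run \eqref{eq:rec} over any finite set that contains both lists, with
$V_{i-1}(S)=V_i(S)$ at unlisted items. This leaves $V_g$ unchanged. Write
$v^0=V_i(S)$ and $v^1=V_i(S\cup\{z_i\})$. Each of the four operations $v^0$,
$v^1$, $\max\{v^0,v^1\}$ and $\min\{v^0,v^1\}$ is nondecreasing in $(v^0,v^1)$.
Adding $z_i$ to $L_1$ replaces $v^0$ by the maximum, or the minimum by $v^1$.
Either change weakly raises $V_{i-1}$, and hence $V_0$. Adding $z_i$ to $L_2$
replaces $v^0$ by the minimum, or the maximum by $v^1$, which weakly lowers
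$V_0$.

\emph{The second stage.}
Fix an equilibrium and any lists. We claim that when $z_i$ is about to be called
at record $S$, the final action is $V_{i-1}(S)$ with probability one, whatever
the senders' private information. Suppose this holds for the next item. A sole
holder of $z_i$ then chooses between the sure actions $v^0$ and $v^1$. Its
ranking of them is the same in every state, so Sender 1 obtains the maximum and
Sender 2 the minimum. If both listed the item, Sender 1 obtains $v^1$ by
offering it and $\min\{v^0,v^1\}$ by declining, so the action is $v^1$. This
proves the claim by backward induction. The same comparisons show that the
canonical decisions are optimal at every node.

\emph{The lists.}
Lists $(L_1,L_2)$ therefore yield $V_g(L_1,L_2)$. By monotonicity, full listing
is optimal against every opposing list, so the canonical profile is an
equilibrium. In any equilibrium, $V_g(N_1,L_2)\ge V_g(L_1,L_2)$ pointwise. A
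strict inequality with positive probability would make full listing a
profitable deviation, so equality holds almost surely. Similarly,
$V_g(L_1,N_2)=V_g(L_1,L_2)$ almost surely. Thus
\[
V_g(L_1,L_2)=V_g(L_1,N_2)\le V_g(N_1,N_2)\le V_g(N_1,L_2)=V_g(L_1,L_2).
\qedhere
\]
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:bijection} and Theorem~\ref{thm:honest}}

\begin{proof}[Proof of Lemma~\ref{lem:bijection}]
An item in $C$ is offered by Sender 1 if \eqref{eq:compare} holds and by
Sender 2 otherwise. Hence $C\subseteq R$.

Suppose two assignments of $U\setminus C$ produce the same record $R$. If they
differ, let $z_i$ be the last item on which they do. When $z_i$ is called, the
current record is $S=R\cap\{z_1,\dots,z_{i-1}\}$ under both. The function $V_i$
depends only on $g$ and on the holders of $z_{i+1},\dots,z_m$, so it is also the
same under both. Thus \eqref{eq:compare} has the same truth value in the two
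cases. Sender 1 holds $z_i$ in one case and Sender 2 in the other, so $z_i$ is
admitted in exactly one. This contradicts equality of the records. The map is
therefore injective, and its domain and range are the same finite set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:honest}]
Condition on $(\theta,U,C)$. By Lemma~\ref{lem:bijection}, the canonical
$R\setminus C$ is the image of $N_1\setminus C$ under a fixed permutation of the
subsets of $U\setminus C$. A permutation preserves the uniform law and total
variation distances. This proves (iii).

Under Assumption~\ref{ass:sym}, $N_1\setminus C$ is conditionally uniform, and
hence so is $R\setminus C$. Both $R$ and $N_1$ contain $C$, so they have the same
conditional law. This proves the first statement in (ii). By
Proposition~\ref{prop:eq}, every equilibrium action almost surely equals the
canonical action $g(R)$, which proves (i). If $g$ is injective on the subsets of
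$U$, the action determines the record, so every equilibrium has the canonical
record.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ic}}

\begin{proof}
Write $s\preceq t$ if $s_1\subseteq t_1$ and $s_2\supseteq t_2$, and suppose
files are known. Let $\sigma_1$ be Sender 1's equilibrium strategy at $s$, and
let $\sigma_2$ be Sender 2's at $t$. Both are feasible at both pairs of files.
Let $y$ be the expected action under $(\sigma_1,\sigma_2)$. Sender 2 does not
gain by using $\sigma_2$ at $s$, so $\bar a(s)\le y$. Sender 1 does not gain by
using $\sigma_1$ at $t$, so $y\le\bar a(t)$. Thus $\bar a$ is monotone, and
\eqref{eq:ic} follows.

With private files, sender $k$ can draw $N_k^-$ and play the equilibrium
strategy prescribed for that file. The inequalities \eqref{eq:ic} state that
these deviations are unprofitable. The converse is immediate from the definition
of monotonicity.
\end{proof}

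\subsection{Proof of Theorem~\ref{thm:commit}}

\begin{proof}
Use the partial order $\preceq$ just defined. Let $v(t)$ minimize $\ell_t$, and
put $w(t)=-p(t)\,\ell_t'(a^*(t))$. Then $w(t)$ has the sign of $v(t)-a^*(t)$.

\emph{Step 1: a flow.}
The constraints in \eqref{eq:iso} are linear. Hence there are multipliers
$q(s,t)\ge0$ for $s\prec t$, positive only when $a^*(s)=a^*(t)$, such that
\[
w(r)=\sum_{t\succ r}q(r,t)-\sum_{s\prec r}q(s,r)\qquad(r\in T).
\]
Choose such multipliers with the least total sum. If $q(s,r)$ and $q(r,t)$ were
both positive, we could subtract a small amount from each and add it to
$q(s,t)$, lowering the sum. So no type has both inflow and outflow. In
particular, $q(s,t)>0$ implies $w(s)>0>w(t)$.

\emph{Step 2: strategies.}
At a type $s$ with $w(s)>0$, Sender 1 discloses $s_1$. Sender 2 draws $t$ with
probability $q(s,t)/w(s)$ and discloses $t_2\subseteq s_2$. At a type $t$ with
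$w(t)<0$, Sender 2 discloses $t_2$. Sender 1 draws $s$ with probability
$q(s,t)/|w(t)|$ and discloses $s_1\subseteq t_1$. At a type with $w=0$, both
disclose everything. At most one sender randomizes at each type.

A pair with $q(s,t)>0$ generates the same message $(s_1,t_2)$ at both of its
types. The two contributions below are $q(s,t)$ and $-q(s,t)$, so for every
message $m=(m_1,m_2)$,
\begin{equation}\label{eq:balance}
\sum_{r\in T}w(r)\Pr(m\mid r)=0 .
\end{equation}

\emph{Step 3: the receiver.}
For a message $m$ contained in some type, let
\begin{align*}
\mathcal L(m)&=\{s\in T: s_1=m_1,\ s_2\supseteq m_2,\ w(s)\ge0\},\\
\mathcal U(m)&=\{t\in T: t_2=m_2,\ t_1\supseteq m_1,\ w(t)\le0\}.
\end{align*}
Each member of $\mathcal L(m)$ weakly precedes each member of $\mathcal U(m)$.
Therefore
\[
\underline a(m):=\max_{\mathcal L(m)}a^*\ \le\
\overline a(m):=\min_{\mathcal U(m)}a^*,
\]
with $\max\varnothing=-\infty$ and $\min\varnothing=+\infty$.

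If type $r$ sends $m$ with positive probability, then by construction both sets
contain a type whose $a^*$-value is $a^*(r)$. Hence
$\underline a(m)=\overline a(m)=a^*(r)$ for every such $r$. Let the receiver take
this action. Equation \eqref{eq:balance} is its first-order condition under the
Bayesian posterior, so the action is optimal.

If $m$ is off the path, let $v_{\min}$ and $v_{\max}$ be the extreme values of
$v$ over types containing $m$. Members of $\mathcal U(m)$ contain $m$ and satisfy
$v\le a^*$, so $v_{\min}\le\overline a(m)$. Likewise
$v_{\max}\ge\underline a(m)$. The intervals $[v_{\min},v_{\max}]$ and
$[\underline a(m),\overline a(m)]$ therefore meet. Let the receiver choose a
common point. At that point the loss derivatives of the two extreme types have
weakly opposite signs, so it is optimal for some belief on those two types.

\emph{Step 4: the senders.}
Fix a type $r$, a disclosure $m_2$ that Sender 2 uses at $r$, and any
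$m_1\subseteq r_1$. There is a type $t$ with $t_2=m_2$, $t_1\supseteq r_1$,
$w(t)\le0$ and $a^*(t)=a^*(r)$. Indeed, take $t=r$ if $w(r)\le0$, and otherwise
take a type that Sender 2 draws when it discloses $m_2$. Then
$t\in\mathcal U(m)$, so the action at $m$ is at most $\overline a(m)\le a^*(r)$.
Sender 1 has no profitable deviation. The argument for Sender 2 uses
$\mathcal L(m)$ in the same way.

\emph{Step 5: comparisons.}
By Lemma~\ref{lem:ic} and Jensen's inequality, the loss of any procedure with
known files is at least the value of \eqref{eq:iso}. If $g$ is the Bayes rule for
one honest sample, $V_g$ is feasible in \eqref{eq:iso} by
Proposition~\ref{prop:eq}. Under Assumption~\ref{ass:sym}, its loss is the honest
Bayes risk by Theorem~\ref{thm:honest}(i).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:two}}

\begin{proof}
The likelihood ratio of state $H$ to state $L$, given
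$(N_1\cap A_1,N_2\cap A_2)$, is a constant times
\[
\prod_{x\in N_1\cap A_1}\frac{\lambda_{1,H}(x)}{\lambda_{1,L}(x)}
\prod_{x\in N_2\cap A_2}\frac{\lambda_{2,H}(x)}{\lambda_{2,L}(x)}.
\]
The observer's posterior mean is therefore monotone, and Lemma~\ref{lem:ic}
implements it.

Conversely, take any procedure. Truncating $\bar a$ to $[\theta_L,\theta_H]$
preserves monotonicity and does not raise the loss. Let the observer draw
independent Poisson processes $Y_k$ with intensity $\lambda_{k,H}$ on the
complement of $A_k$, and choose
\[
G=\bar a\bigl((N_1\cap A_1)\cup Y_1,\ (N_2\cap A_2)\cup Y_2\bigr).
\]
In state $H$, $G$ has the law of $\bar a(N_1,N_2)$. In state $L$, thinning
couples the processes so that $Y_1\subseteq N_1\setminus A_1$ and
$Y_2\supseteq N_2\setminus A_2$. Then $\theta_L\le G\le\bar a(N_1,N_2)$. The
observer does at least as well as the procedure in each state.

With equal intensities, $A_1$ and $A_2$ are disjoint, so the observer sees one
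Poisson sample on their union. Outside the union, the intensity does not depend
on the state. The observer thus has the Bayes risk of one honest sample, which
the hearing attains by Theorem~\ref{thm:honest}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}}

The scores are bounded and $C^1$ in $\theta$, so $J$ is $C^1$. Since
$\int s_{k,\theta}f_{k,\theta}=0$ and $\int x\,s_{k,\theta}f_{k,\theta}=1$, each
score takes both signs, and $J>0$. Put $w=1/J$.

\begin{proof}[Proof of part (i)]
It suffices to bound the risk of $\bar a$. For each $n$ this function is bounded,
and Poisson counts have exponential moments, which justifies the
differentiations below.

\emph{Step 1: the van Trees identity.}
The score of the two files is $S=\sum_k\sum_{x\in N_k}s_{k,\theta}(x)$. It has
conditional mean zero, and $\mu(\theta)=\E_\theta\bar a$ satisfies
$\mu'(\theta)=\E_\theta[\bar aS]$. Let $W_0=wS+(w\pi)'/\pi$. Integration by parts
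gives
\begin{equation}\label{eq:vt}
\E[(\bar a-\theta)W_0]
=\int w\pi\mu'+\int(\mu-\theta)(w\pi)'=\int w\pi=B .
\end{equation}

\emph{Step 2: two deviations.}
Fix $\varepsilon\in(0,1)$. Each sender marks each of its items independently
with probability $\varepsilon$. Let $N_k'$ and $N_k''$ be the marked and unmarked
items. Given $\theta$, these are four independent Poisson processes. Let
$\hat\theta_k$ be the point of $\Theta$ nearest to the mean of $N_k'$, chosen
arbitrarily if $N_k'$ is empty. It is consistent as $n\to\infty$. Define
\[
\varphi_1=w(\hat\theta_1)\,s^-_{1,\hat\theta_1},\qquad
\varphi_2=w(\hat\theta_2)\,s^+_{2,\hat\theta_2},\qquad
M_k=\sum_{x\in N_k''}\varphi_k(x)
    -(1-\varepsilon)n\alpha_k\!\int\varphi_kf_{k,\theta}.
\]
For small $\tau>0$, let sender $k$ drop each unmarked item $x$ with probability
$\tau\varphi_k(x)$. This uses only its own file. Given $\theta$ and the other
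three processes, the surviving unmarked items are Poisson, and their density
relative to the original law is
\[
\Lambda_\tau=\prod_{x\in N_k''}\bigl(1-\tau\varphi_k(x)\bigr)
\exp\Bigl\{\tau(1-\varepsilon)n\alpha_k\!\int\varphi_kf_{k,\theta}\Bigr\}.
\]
Here $\Lambda_0=1$ and $\partial_\tau\Lambda_\tau|_{\tau=0}=-M_k$. By
\eqref{eq:ic}, $\E[\bar a\Lambda_\tau]\le\E\bar a$ for $k=1$, and the reverse
inequality holds for $k=2$. Hence $\E[\bar aM_1]\ge0\ge\E[\bar aM_2]$. Also
$\E[\theta M_k]=0$. With $W=W_0+M_1-M_2$, equation \eqref{eq:vt} yields
\begin{equation}\label{eq:vt2}
\E[(\bar a-\theta)W]\ge B .
\end{equation}

\emph{Step 3: the second moment.}
Given $\theta$, the variable $W-(w\pi)'/\pi$ is the sum of four compensated
Poisson sums. The integrands are $ws_{k,\theta}$ on $N_k'$,
$ws_{1,\theta}+\varphi_1$ on $N_1''$, and $ws_{2,\theta}-\varphi_2$ on $N_2''$.
The sums are orthogonal, because the camps are independent and each unmarked sum
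has mean zero given the marked items. The last two integrands are bounded and
converge uniformly in $x$, in probability, to $ws^+_{1,\theta}$ and
$-ws^-_{2,\theta}$. The second moment of $(w\pi)'/\pi$ is finite and does not
depend on $n$. Therefore
\[
\frac{\E W^2}{n}\longrightarrow
\int\pi w^2\bigl[\varepsilon(\alpha_1I_1+\alpha_2I_2)+(1-\varepsilon)J\bigr].
\]
By \eqref{eq:vt2} and the Cauchy--Schwarz inequality,
$n\E(\bar a-\theta)^2\ge B^2/(\E W^2/n)$. Let $n\to\infty$ and then
$\varepsilon\to0$. The denominator tends to $\int\pi w^2J=B$.
\end{proof}

\begin{proof}[Proof of part (ii)]
\emph{Step 1: the rule.}
Put $\psi_{1,c}=s^+_{1,c}$ and $\psi_{2,c}=-s^-_{2,c}$. By Taylor's theorem, the
mean of \eqref{eq:H} satisfies, uniformly,
\[
h(c,\theta):=\E_\theta H_n(c)
=\sum_k\alpha_k\!\int\psi_{k,c}(f_{k,\theta}-f_{k,c})
=(\theta-c)J(c)+O\bigl((\theta-c)^2\bigr).
\]
Choose $\delta,\kappa>0$ such that $h(c,\theta)/(\theta-c)\ge\kappa$ whenever
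$0<|c-\theta|\le2\delta$. Let
\[
\tilde\theta=\underline x+\frac1{n\alpha_1}\sum_{x\in N_1}(x-\underline x),
\]
and let $a_n$ be the supremum of
\begin{equation}\label{eq:set}
\{\underline\theta\}\ \cup\ \{c\in\Theta:c\le\tilde\theta-\delta\}\ \cup\
\{c\in\Theta:c\le\tilde\theta+\delta,\ H_n(c)\ge0\}.
\end{equation}
Both $\tilde\theta$ and each $H_n(c)$ are monotone in the files, so $a_n$ is
monotone.

\emph{Step 2: localization.}
Fix $\theta$ and put $Z_n=H_n-h(\cdot,\theta)$. The map
$c\mapsto\psi_{k,c}(x)$ is Lipschitz, uniformly in $x$. Thus $Z_n(c)$, its weak
derivative $Z_n'(c)$ and $\tilde\theta-\theta$ are each $1/n$ times a compensated
Poisson sum with a bounded integrand. Their fourth moments are $O(n^{-2})$,
uniformly in $c$ and $\theta$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:holder}
|Z_n(c)-Z_n(\theta)|\le|c-\theta|^{1/2}\,\|Z_n'\|_{L^2(\Theta)}.
\end{equation}
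It follows that $D_n=\sup_c|Z_n(c)|+\|Z_n'\|_{L^2(\Theta)}$ satisfies
$\E_\theta D_n^4=O(n^{-2})$. The event
\[
\mathcal E_n=\{|\tilde\theta-\theta|\le\delta/2,\ D_n<\kappa\delta/2\}
\]
therefore fails with probability $O(n^{-2})$.

On $\mathcal E_n$, a point $c\in\Theta$ with
$\theta+D_n/\kappa<c\le\tilde\theta+\delta$ has $H_n(c)<0$ and
$c>\tilde\theta-\delta$. So the set \eqref{eq:set} has no point above
$\theta+D_n/\kappa$. The point $\theta-D_n/\kappa$ either lies below
$\underline\theta$ or has $H_n\ge0$ and belongs to the set. Hence
$|a_n-\theta|\le D_n/\kappa$ on $\mathcal E_n$. Since $\Theta$ is bounded,
\begin{equation}\label{eq:fourth}
\sup_{n,\theta}\ n^2\,\E_\theta(a_n-\theta)^4<\infty .
\end{equation}

\emph{Step 3: the limit.}
Let $\theta$ be interior. With probability tending to one, $a_n$ is interior to
$\Theta$ and lies in $(\tilde\theta-\delta,\tilde\theta+\delta)$. Continuity of
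$H_n$ then gives $H_n(a_n)=0$. By \eqref{eq:holder} and \eqref{eq:fourth},
\[
0=(\theta-a_n)J(\theta)+Z_n(\theta)+o_p(n^{-1/2}).
\]
The central limit theorem for Poisson sums gives
$\sqrt n\,Z_n(\theta)\Rightarrow N(0,J(\theta))$. Hence
$\sqrt n\,(a_n-\theta)\Rightarrow N(0,1/J(\theta))$. By \eqref{eq:fourth}, the
second moments converge and are bounded uniformly in $\theta$. Integrating
against $\pi$ proves (ii).
\end{proof}

\begin{proof}[Proof of part (iii)]
Since $(s^+)^2+(s^-)^2=s^2$, we have $J=\alpha_1I_1=\alpha_2I_2$. Repeat the
proof of (ii) with $\psi_{1,c}=s_{1,c}$ and $\psi_{2,c}=0$. Its risk calculation
does not use monotonicity, and it produces an estimator based on $N_1$ alone
whose risk is $B/n+o(1/n)$. The honest posterior mean does at least as well.
Assumption~\ref{ass:sym} holds, so by Theorem~\ref{thm:honest}(i) every
equilibrium of the hearing has the risk of that posterior mean. Part (i), applied
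to the hearing, gives the matching lower bound.
\end{proof}

\end{document}
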